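\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm,a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Sharp scattering threshold for gDNLS]{The sharp scattering threshold for the generalized derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
i\partial_tu+\partial_x^2u+i|u|^{2\sigma}\partial_xu=0,\qquad (t,x)\in\R\times\R,
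\]
for all real $\sigma\ge2$. We prove that an $H^1$ solution whose action is below that of a solitary wave scatters in $H^1$ if and only if its Nehari functional is nonnegative. No smallness, symmetry or decay is assumed, and the threshold cannot be raised. We also prove global well-posedness and scattering for data that are small in the critical space $\dot H^{\frac12-\frac1{2\sigma}}$. If such data belong to $H^s$, $0\le s\le1$, then scattering takes place in $H^s$. Previously, scattering was known for small data in $H^s$, $s\geq\frac12$, with a loss of regularity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behavior of solutions to the generalized derivative nonlinear Schr\"odinger equation (gDNLS)
\begin{equation}\label{eq}
\left\{\begin{aligned}
&i\partial_tu+\partial_x^2u+i|u|^{2\sigma}\partial_xu=0,\qquad (t,x)\in\R\times\R,\\
&u(0,x)=\varphi(x),
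\end{aligned}\right.
\end{equation}
where $u$ is complex valued. The scaling $u\mapsto\lambda^{\frac1{2\sigma}}u(\lambda^2t,\lambda x)$ preserves the equation and the $\dot H^{s_c}$ norm of the data, where
\[
s_c=\frac12-\frac1{2\sigma}.
\]
With $\rho=|u|^2$ and $j=\im(\bar u\partial_xu)$, the conserved mass, momentum and energy are
\[
M(u)=\int\rho\dd x,\qquad P(u)=\int j\dd x,\qquad E(u)=\frac12\|\partial_xu\|_{L^2}^2+\frac1{2\sigma+2}\int\rho^\sigma j\dd x .
\]
We write $U(t)=e^{it\partial_x^2}$. A solution \emph{scatters in $H^s$} as $t\to\pm\infty$ if it is global in that direction and $\|u(t)-U(t)u_\pm\|_{H^s}\to0$ for some $u_\pm\in H^s$.

For $\sigma=1$, \eqref{eq} is gauge equivalent to the derivative nonlinear Schr\"odinger equation of plasma physics. That equation is locally well-posed in $H^{1/2}$ \cite{Tak}, and its flow is not uniformly continuous at lower regularity \cite{BL}. Complete integrability gives global well-posedness in $H^{1/2}$ \cite{BP} and even in $L^2$ \cite{HKNV}. For $\sigma>1$, Hayashi and Ozawa \cite{HO} proved local well-posedness in $H^1$. In $H^{1/2}$, local well-posedness is due to Hao \cite{Hao} for $\sigma\ge\frac52$, and to Santos \cite{San} for small data. For $\sigma<1$ we refer to Pineau and Taylor \cite{PT}.

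The obstruction to scattering comes from the solitary waves $e^{i\omega t}\phi_{\omega,c}(x-ct)$, see \cite{LSS}. Here $(\omega,c)\in\Omega=\{c^2<4\omega\}$ and
\begin{equation}\label{sol}
\begin{gathered}
\phi_{\omega,c}(x)=\Phi_{\omega,c}(x)\exp\Big(\frac{icx}2-\frac i{2\sigma+2}\int_{-\infty}^x\Phi_{\omega,c}^{2\sigma}\dd y\Big),\\
\Phi_{\omega,c}(x)=\Big(\frac{(\sigma+1)(4\omega-c^2)}{2\sqrt\omega\cosh(\sigma\sqrt{4\omega-c^2}\,x)-c}\Big)^{\frac1{2\sigma}}.
\end{gathered}
\end{equation}
Define the action, the Nehari functional and the threshold by
\[
S_{\omega,c}=E+\frac\omega2M-\frac c2P,\qquad K_{\omega,c}(f)=\partial_\lambda S_{\omega,c}(\lambda f)\big|_{\lambda=1},\qquad d(\omega,c)=S_{\omega,c}(\phi_{\omega,c}).
\]
Fukaya, Hayashi and Inui \cite{FHI} proved that data with $S_{\omega,c}\le d(\omega,c)$ and $K_{\omega,c}\ge0$ give global solutions that are bounded in $H^1$.

The scattering theory of \eqref{eq} was begun by Bai, Wu and Xue \cite{BWX}. For $\sigma\ge2$ and $\frac12\le s\le1$, they proved that small data in $H^s$ scatter in $H^{s'}$ for $s'<s$. They also showed that solitary waves can be arbitrarily small in $H^1$ if $\sigma<2$, and stay away from zero in $\dot H^{s_c}$ if $\sigma\ge2$. Later, wave operators were constructed by Bai and Shen \cite{BS} and by Phan \cite{Tin}, and Shan \cite{Shan} studied the decay and asymptotics of small solutions. Both \cite{BWX} and \cite{BS} name large data scattering as a motivation. To our knowledge, neither scattering below the solitary waves nor small data scattering in $\dot H^{s_c}$ has been proved. We prove both, in the whole range $\sigma\ge2$.

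For the first result we need the following working spaces. If $J$ is a time interval and $u_N$, $N\in2^{\mathbb Z}$, are the Littlewood--Paley pieces of $u$, set
\begin{gather*}
\|u\|_{X^s(J)}^2=\sum_NN^{2s}\Big(\|u_N\|_{L^\infty_tL^2_x(J\times\R)}^2+N\|u_N\|_{L_x^\infty L^2_t(\R\times J)}^2\Big),\\
\|u\|_{Z(J)}=\|u\|_{L^{2\sigma}_xL^\infty_t(\R\times J)},\qquad \|u\|_{\X(J)}=\|u\|_{X^{s_c}(J)}+\|u\|_{Z(J)} .
\end{gather*}
For $u\in\X$, the nonlinearity is the limit of $|u|^{2\sigma}\partial_xu_{\le N}$ as $N\to\infty$; see Lemma \ref{lem:prod}.

\begin{thm}\label{thm:small}
Let $\sigma\ge2$. There is $\delta_0=\delta_0(\sigma)>0$ such that, for $\|\varphi\|_{\dot H^{s_c}}\le\delta_0$, problem \eqref{eq} has a unique solution $u\in C(\R;\dot H^{s_c})\cap\X(\R)$. The map $\varphi\mapsto u$ is Lipschitz from this ball to $\X(\R)$, and there are $u_\pm\in\dot H^{s_c}$ with
\[
\|u(t)-U(t)u_\pm\|_{\dot H^{s_c}}\to0\qquad\text{as }t\to\pm\infty .
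\]
If in addition $\varphi\in H^s$ for some $s\in[0,1]$, then $u\in C(\R;H^s)$, $\|u\|_{X^s(\R)}\lesssim\|\varphi\|_{\dot H^s}$, and $u$ scatters in $H^s$ in both time directions.
\end{thm}

Our main result removes the smallness assumption in the energy space.

\begin{thm}\label{thm:main}
Let $\sigma\ge2$ and $(\omega,c)\in\Omega$. Let $\varphi\in H^1(\R)$ satisfy $S_{\omega,c}(\varphi)<d(\omega,c)$, and let $u$ be the solution of \eqref{eq}.
\begin{itemize}
\item[(1)] If $K_{\omega,c}(\varphi)\ge0$, then $u$ scatters in $H^1$ in both time directions. Moreover, $\|u\|_{L^4_tL^\infty_x(\R\times\R)}$ is bounded in terms of $\sigma,\omega,c$ and $d(\omega,c)-S_{\omega,c}(\varphi)$.
\item[(2)] If $K_{\omega,c}(\varphi)<0$, then $u$ does not scatter in $H^1$ in either direction.
\end{itemize}
\end{thm}

The solitary wave has $S_{\omega,c}=d(\omega,c)$ and $K_{\omega,c}=0$, so the threshold is optimal. The result can be put in the form familiar from the focusing nonlinear Schr\"odinger equation \cite{KM,FXC,AN}. Let $Q(x)=3^{1/4}\cosh(2x)^{-1/2}$, which solves $Q''+Q^5=Q$.

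\begin{cor}\label{cor}
Let $\sigma\ge2$.
\begin{itemize}
\item[(1)] Let $0\ne\varphi\in H^1$, and if $\sigma=2$ assume that $M(\varphi)P(\varphi)>-\|Q\|_{L^2}^4$. Then some solitary wave $\phi=\phi_{\omega,c}$ has the same mass and momentum as $\varphi$. If $E(\varphi)<E(\phi)$, then the solution scatters in $H^1$ if and only if $\|\partial_x\varphi\|_{L^2}<\|\partial_x\phi\|_{L^2}$.
\item[(2)] For every $\psi\in H^1$, the solution with data $e^{ikx}\psi$ scatters in $H^1$ for all sufficiently large $k>0$.
\end{itemize}
\end{cor}

Global existence for the data in (2) was proved in \cite{FHI}.

\begin{remark}\label{rem:small}
Theorem \ref{thm:small} improves the result of \cite{BWX} in three ways: the regularity is critical, only the critical norm has to be small, and no regularity is lost. The index $s_c$ is optimal, since $\|\phi_{\lambda^2\omega,\lambda c}\|_{H^s}\to0$ as $\lambda\to\infty$ if $s<s_c$. The proof also shows that the flow is Lipschitz near the origin of $H^s$ for $s_c\le s<\frac12$. Thus, at least for small data, $s=\frac12$ is not the threshold for uniform continuity, contrary to an expectation stated in \cite{BWX}.
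\end{remark}

\begin{remark}
We do not decide whether the solutions in Theorem \ref{thm:main}(2) blow up, and we do not treat the level $S_{\omega,c}=d(\omega,c)$. For $\sigma=2$, Theorem \ref{thm:main} uses Dodson's theorems \cite{D1,D2} on the mass-critical nonlinear Schr\"odinger equation.
\end{remark}

The proof of Theorem \ref{thm:small} follows the method of Kenig, Ponce and Vega \cite{KPV3}, as adapted to the generalized Benjamin--Ono equation by Molinet and Ribaud \cite{MR}. Related critical results are due to Pornnopparath \cite{Por}, for polynomial nonlinearities in divergence form, and to Strunk \cite{Str}, for gKdV with non-integer powers. Our nonlinearity is neither a polynomial nor a derivative. We treat it by finite differences, and we place the high--high interactions in the dual of the maximal function space. The proof of Theorem \ref{thm:main} has three main ingredients.

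(1) \emph{A virial functional.} The equation is not Galilean invariant, so the momentum cannot be normalized to zero. We use the derivative of the energy along a dilation that fixes both mass and momentum, and show that it is positive in the potential well when $\sigma\ge2$.

(2) \emph{An interaction Morawetz estimate.} Such estimates go back to \cite{CKSTT}, and to \cite{CGT,PV} in one dimension. Localizing them, with a local frequency shift and an average over scales, is an idea of Dodson \cite{D1} and of Dodson and Murphy \cite{DM}. We localize with sharp cutoffs, which produces exactly the virial functional of the restriction of $u$ to an interval. After summation over scales, the total error is bounded by $\|u\|_{L^4_tL^\infty_x}^4$. This gives a spacetime bound directly, with no induction on energy.

(3) \emph{Small amplitude solutions when $\sigma=2$.} These need not be nearly linear. We split them into narrow frequency bands, each of which nearly solves a mass-critical Schr\"odinger equation below the ground state. A limit of this kind appears for the mass-critical gKdV equation in \cite{KKSV}.

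Section \ref{sec:2} collects notation and known results. Theorem \ref{thm:small} is proved in Section \ref{sec:3}. Theorem \ref{thm:main} and Corollary \ref{cor} are proved in Section \ref{sec:4}.

\section{Notation and Preliminary}\label{sec:2}

\subsection{Notation}
Throughout, $\sigma\ge2$, $p=2\sigma\geq4$, $p'=p/(p-1)$, and
\[
F(u)=-|u|^p\partial_xu,
\]
so that \eqref{eq} reads $\partial_tu=i\partial_x^2u+F(u)$. We write $A\lesssim B$ for $A\le CB$. The Fourier transform is $\hat f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f\dd x$, and $m(D)$ is the multiplier with symbol $m$. We abbreviate $L^q_tL^q_x$ to $L^q_{t,x}$, and we omit the time interval when it is clear.

Fix an even $\chi_0\in C_c^\infty([-2,2])$ equal to $1$ on $[-1,1]$. For $N\in2^{\mathbb Z}$ let
\[
f_{\le N}=\chi_0(D/N)f,\qquad f_N=\Pi_Nf=f_{\le N}-f_{\le N/2},\qquad \widetilde\Pi_N=\sum_{N/4\le N'\le4N}\Pi_{N'} .
\]
The kernel of $\Pi_N$ is $k_N(y)=Nk_1(Ny)$, where $k_1$ is an even Schwartz function with integral zero. These operators are uniformly bounded on all the spaces $L^q_xL^r_t$, and Bernstein's inequalities for derivatives hold in these spaces.

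\subsection{Preliminary}
A pair $(q,r)$ is admissible if $4\le q\le\infty$ and $\frac2q+\frac1r=\frac12$.

\begin{lem}[Strichartz estimates, see \cite{Caz}]\label{lem:str}
For admissible $(q,r)$ and $(\tilde q,\tilde r)$,
\[
\Big\|U(t)f+\int_0^tU(t-t')F(t')\dd t'\Big\|_{L^q_tL^r_x}\lesssim\|f\|_{L^2}+\|F\|_{L^{\tilde q'}_tL_x^{\tilde r'}}.
\]
If the supports of $\hat f$ and $\hat g$ are at distance $\mu>0$, then
\begin{equation}\label{bil}
\|U(t)f\cdot U(t)g\|_{L^2_{t,x}}\lesssim\mu^{-1/2}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
\end{lem}

Estimate \eqref{bil} is Plancherel's theorem for $Uf\cdot\overline{Ug}$, after the change of variables $(\xi,\xi')\mapsto(\xi-\xi',\xi^2-\xi'^2)$.

\begin{lem}[Smoothing and maximal function estimates, see \cite{KPV1,KPV2}]\label{lem:kpv}
On any time interval containing $0$,
\begin{gather}
\||D|^{1/2}U(t)f\|_{L^\infty_xL^2_t}\lesssim\|f\|_{L^2},\qquad \|U(t)f\|_{L^p_xL^\infty_t}\lesssim\|f\|_{\dot H^{s_c}},\label{hom}\\
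\Big\|\partial_x\int_0^tU(t-t')F(t')\dd t'\Big\|_{L^\infty_xL^2_t}\lesssim\|F\|_{L^1_xL^2_t}.\label{inhom}
\end{gather}
\end{lem}

The maximal estimate is proved in \cite{KPV1} for $p=4$. The case $p>4$ follows by the Hardy--Littlewood--Sobolev inequality, because $|D|^{\frac1p-\frac14}$ has a positive kernel.

\begin{lem}[The embedding $V^q\subset U^r$, see \cite{KT,HHK}]\label{lem:var}
Let $H$ be a Hilbert space and $1\le q<r<\infty$. Let $G:[0,T]\to H$ be continuous with $G(0)=0$. Suppose that its $q$-variation is at most $A$, that is, $\sum_i\|G(t_{i+1})-G(t_i)\|^q\le A^q$ for every partition. Then $G=\sum_k\lambda_kG_k$ with $\sum_k|\lambda_k|\lesssim_{q,r}A$. Here each $G_k$ is a step function $\sum_i1_{J_i}f_i$, with disjoint intervals $J_i$ and $\sum_i\|f_i\|^r\le1$.
\end{lem}

\begin{lem}[The $H^1$ theory, see \cite{HO,FHI}]\label{lem:h1}
For $\varphi\in H^1$, problem \eqref{eq} has a unique maximal solution in $C_tH^1_x\cap L^4_{t,\mathrm{loc}}W^{1,\infty}_x$, and it conserves $M$, $P$ and $E$. For $(\omega,c)\in\Omega$ we have $K_{\omega,c}(\phi_{\omega,c})=0$ and
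\begin{equation}\label{nehari}
d(\omega,c)=\inf\{S_{\omega,c}(f):0\neq f\in H^1,\ K_{\omega,c}(f)=0\}.
\end{equation}
If $S_{\omega,c}(\varphi)\le d(\omega,c)$ and $K_{\omega,c}(\varphi)\ge0$, then the solution is global.
\end{lem}

The momentum in \cite{FHI} has the opposite sign to ours, and the action is the same.

\begin{lem}[Mass-critical NLS, see \cite{D1,D2}]\label{lem:dod}
Let $\mu=1$ and $m<\infty$, or let $\mu=-1$ and $m<\|Q\|_{L^2}^2$. If $\|w(0)\|_{L^2}^2\le m$, then the solution of $i\partial_tw+\partial_x^2w=\mu|w|^4w$ is global, and
\[
\|w\|_{L^6_{t,x}(\R\times\R)}\le C(m)\|w(0)\|_{L^2}.
\]
\end{lem}

For the uniformity of the bound see also \cite{TVZ}. The linear factor $\|w(0)\|_{L^2}$ comes from the small data theory.

\section{Proof of Theorem \ref{thm:small}}\label{sec:3}

In this section, constants depend only on $\sigma$ unless indicated. We measure the forcing term in the norm
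\[
\|F\|_{Y^s}^2=\sum_NN^{2s}\inf_{F_N=F^1+F^2}\Big(N^{-1/2}\|F^1\|_{L^1_xL^2_t}+N^{s_c}\|F^2\|_{L^{p'}_xL^1_t}\Big)^2 .
\]
Time integrals of $U(-t)F$ are defined by duality, using \eqref{hom}.

\subsection{Estimates on the linear equation}

\begin{lem}\label{lem:lin}
Let $t_0\in J$, $f\in\dot H^{s_c}$, $F\in Y^{s_c}(J)$ and
\[
u(t)=U(t-t_0)f+\int_{t_0}^tU(t-t')F(t')\dd t'.
\]
Then, for $0\le s\le1$,
\begin{gather*}
\|u\|_{X^s}\lesssim\|f\|_{\dot H^s}+\|F\|_{Y^s},\qquad \|u\|_Z\lesssim\|f\|_{\dot H^{s_c}}+\|F\|_{Y^{s_c}},\\
\|\partial_xu\|_{L^4_tL^\infty_x}\lesssim\|f\|_{\dot H^1}+\|F\|_{Y^1}.
\end{gather*}
If $f\in\dot H^s$ and $F\in Y^s$, then $U(-t)u(t)$ is continuous in the $\dot H^s$ norm and is Cauchy in this norm at both ends of $J$.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:str} and \ref{lem:kpv} we may assume $f=0$. We may also assume that $t_0=0$ is the left endpoint of $J$. For each $N$ choose a nearly optimal decomposition $F_N=F^1+F^2$, so that $F_N=\widetilde\Pi_NF^1+\widetilde\Pi_NF^2$. For an interval $J'\subset J$, the duals of \eqref{hom} give
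\begin{equation}\label{dual}
\begin{aligned}
\Big\|\int_{J'}U(-t)\widetilde\Pi_NF^1\dd t\Big\|_{L^2}&\lesssim N^{-1/2}\|1_{J'}F^1\|_{L^1_xL^2_t},\\
\Big\|\int_{J'}U(-t)\widetilde\Pi_NF^2\dd t\Big\|_{L^2}&\lesssim N^{s_c}\|1_{J'}F^2\|_{L^{p'}_xL^1_t}.
\end{aligned}
\end{equation}
This bounds the $L^\infty_tL^2_x$ part of the $X^s$ norm. By dominated convergence, it also gives the continuity and the Cauchy property.

For disjoint intervals $J_i$ we have
\begin{equation}\label{lower}
\sum_i\|1_{J_i}F^1\|_{L^1_xL^2_t}^2\le\|F^1\|_{L^1_xL^2_t}^2,\qquad \sum_i\|1_{J_i}F^2\|_{L^{p'}_xL^1_t}^{p'}\le\|F^2\|_{L^{p'}_xL^1_t}^{p'} .
\end{equation}
Since $p'<2$, the function $G(t)=U(-t)u(t)$ has $2$-variation $\lesssim\|F\|_{Y^s}$ in the $\dot H^s$ norm. For a step function,
\[
\Big\|\sum_i1_{J_i}U(t)f_i\Big\|_Z^p\le\sum_i\|U(t)f_i\|_Z^p\lesssim\sum_i\|f_i\|_{\dot H^{s_c}}^p .
\]
So Lemma \ref{lem:var} with $(q,r)=(2,p)$ gives the bound in $Z$. The same argument for $\partial_xG$, with $(q,r)=(2,4)$, gives the bound in $L^4_tL^\infty_x$.

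It remains to estimate $N^{1/2}\|u_N\|_{L^\infty_xL^2_t}$. The contribution of $F^1$ is controlled by \eqref{inhom}. By \eqref{dual} and \eqref{lower}, the contribution of $F^2$ to $G_N$ has $p'$-variation $\lesssim N^{s_c}\|F^2\|_{L^{p'}_xL^1_t}$ in $L^2$. We conclude by Lemma \ref{lem:var} with $(q,r)=(p',2)$, because
\[
N\Big\|\sum_i1_{J_i}\widetilde\Pi_NU(t)f_i\Big\|_{L^\infty_xL^2_t}^2\lesssim\sum_i\|f_i\|_{L^2}^2 .\qedhere
\]
\end{proof}

\subsection{Estimates on the nonlinearity}
Set $\|a\|_{B^s}^2=\sum_NN^{2s+1}\|a_N\|^2_{L^{p'}_xL^2_t}$.

\begin{lem}\label{lem:prod}
Let $a\in B^{s_c}\cap L^1_xL^\infty_t$ and $v\in\X$. Then $a\,\partial_xv:=\lim_{N\to\infty}a\,\partial_xv_{\le N}$ exists in $Y^{s_c}$, and for $0\le s\le1$,
\[
\|a\,\partial_xv\|_{Y^s}\lesssim\|a\|_{B^s}\|v\|_Z+\big(\|a\|_{L^1_xL^\infty_t}+\|a\|_{B^{s_c}}\big)\|v\|_{X^s}.
\]
\end{lem}

\begin{proof}
Suppose first that $v$ has bounded frequency support. Then $\Pi_N(a\,\partial_xv)$ equals
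\[
\Pi_N\big(\widetilde\Pi_Na\cdot\partial_xv_{\le N/16}\big)+\sum_{N/8\le N'\le8N}\Pi_N(a\,\partial_xv_{N'})+\sum_{N'\ge16N}\Pi_N\big(\widetilde\Pi_{N'}a\cdot\partial_xv_{N'}\big).
\]
Call these terms $T_1,T_2,T_3$, and let $c_N=N^{s+1/2}\|v_N\|_{L^\infty_xL^2_t}$. H\"older's inequality gives
\begin{align*}
N^{s-\frac12}\|T_1\|_{L^1_xL^2_t}&\lesssim N^{s+\frac12}\|\widetilde\Pi_Na\|_{L^{p'}_xL^2_t}\|v\|_Z,\\
N^{s-\frac12}\|T_2\|_{L^1_xL^2_t}&\lesssim\|a\|_{L^1_xL^\infty_t}\sum_{N/8\le N'\le8N}c_{N'},\\
N^{s+s_c}\|T_3\|_{L^{p'}_xL^1_t}&\lesssim\|a\|_{B^{s_c}}\sum_{N'\ge16N}(N/N')^{s+s_c}c_{N'}.
\end{align*}
Since $s+s_c\ge\frac14$, square summation proves the estimate.

For general $v$, apply these bounds with $s=s_c$ to $v_{\le N_2}-v_{\le N_1}$, where $N_2>N_1$. Then $T_1=0$ for $N\le N_1$, so only tails of convergent series appear. Hence the limit exists, and the estimate passes to the limit.
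\end{proof}

\begin{lem}\label{lem:comp}
Let $u,v\in\X$ and $z=\|u\|_Z+\|v\|_Z$. Then
\begin{equation}\label{comp1}
\big\||u|^p\big\|_{B^s}\lesssim\|u\|_Z^{p-1}\|u\|_{X^s},\qquad 0\le s\le1,
\end{equation}
and, for $0\le s<\frac12$,
\begin{equation}\label{comp2}
\big\||u|^p-|v|^p\big\|_{B^s}\lesssim_sz^{p-1}\|u-v\|_{X^s}+z^{p-2}\|u-v\|_Z\big(\|u\|_{X^s}+\|v\|_{X^s}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $r=s+\frac12\in[\frac12,\frac32]$, $c_N=N^r\|u_N\|_{L^\infty_xL^2_t}$ and $a=|u|^p$. Write $\Delta_yf=f(\cdot+y)-f$ and $\Delta^2_y=\Delta_y+\Delta_{-y}$. Then $a_N=\frac12\int k_N(y)\Delta_y^2a\dd y$. With $w=|u|+|u(\cdot+y)|+|u(\cdot-y)|$, Taylor's formula gives
\[
|\Delta_y^2a|\lesssim w^{p-1}|\Delta_y^2u|+w^{p-2}\big(|\Delta_yu|^2+|\Delta_{-y}u|^2\big).
\]
Hence
\[
\|\Delta^2_ya\|_{L^{p'}_xL^2_t}\lesssim\|u\|_Z^{p-1}\|\Delta_y^2u\|_{L^\infty_xL^2_t}+\|u\|_Z^{p-2}\|\Delta_yu\|_{L^{2p}_xL^4_t}^2 .
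\]
We have $\|u_{N'}\|_{L^{2p}_xL^4_t}^2\lesssim\|u\|_Z(N')^{-r}c_{N'}$ by H\"older's inequality. Therefore
\begin{align*}
\|\Delta_y^2u\|_{L^\infty_xL^2_t}&\lesssim\sum_{N'}\min(1,N'|y|)^2(N')^{-r}c_{N'},\\
\|\Delta_yu\|^2_{L^{2p}_xL^4_t}&\lesssim\|u\|_Z\Big(\sum_{N'}\min(1,N'|y|)(N')^{-r/2}c_{N'}^{1/2}\Big)^2\\
&\lesssim\|u\|_Z|y|^{r/2}\sum_{N'}\min(1,N'|y|)(N')^{-r/2}c_{N'},
\end{align*}
where the last step is the Cauchy--Schwarz inequality. It follows that
\[
\|\Delta^2_ya\|_{L^{p'}_xL^2_t}\lesssim\|u\|_Z^{p-1}|y|^r\sum_{N'}\min\Big(N'|y|,\frac1{N'|y|}\Big)^{1/4}c_{N'} .
\]
Integrating against $|k_N|$, we obtain
\[
N^r\|a_N\|_{L^{p'}_xL^2_t}\lesssim\|u\|_Z^{p-1}\sum_{N'}\min(N/N',N'/N)^{1/4}c_{N'} ,
\]
and \eqref{comp1} follows from Young's inequality.

For \eqref{comp2}, let $b=|u|^p-|v|^p$. Then $b_N=\int k_N(y)\Delta_yb\dd y$ and
\[
|\Delta_yb|\lesssim\tilde w^{p-1}|\Delta_y(u-v)|+\tilde w^{p-2}|u-v|\big(|\Delta_yu|+|\Delta_yv|\big),
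\]
where $\tilde w$ is the sum of $|u|$, $|v|$ and their translates by $y$. Place the differences $\Delta_y$ in $L^\infty_xL^2_t$ and all other factors in $Z$. Since now $r<1$,
\[
\|\Delta_yu\|_{L^\infty_xL^2_t}\lesssim|y|^r\sum_{N'}\min\Big(N'|y|,\frac1{N'|y|}\Big)^{1-r}c_{N'},
\]
and similarly for $v$ and $u-v$. We conclude as before.
\end{proof}

We also have $\||u|^p\|_{L^1_xL^\infty_t}=\|u\|_Z^p$ and $\||u|^p-|v|^p\|_{L^1_xL^\infty_t}\lesssim z^{p-1}\|u-v\|_Z$. Put $\zeta=\|u\|_\X+\|v\|_\X$. The last two lemmas give
\begin{equation}\label{F1}
\|F(u)\|_{Y^s}\lesssim\|u\|_Z^{p-1}\|u\|_\X\|u\|_{X^s},\qquad0\le s\le1,
\end{equation}
and, for $0\le s<\frac12$,
\begin{equation}\label{F2}
\|F(u)-F(v)\|_{Y^s}\lesssim_sz^{p-2}\zeta\Big(\zeta\|u-v\|_{X^s}+\|u-v\|_\X\big(\|u\|_{X^s}+\|v\|_{X^s}\big)\Big).
\end{equation}

\subsection{The fixed point argument}

\begin{prop}\label{prop:fix}
For every $A\ge1$ there is $\varepsilon_0>0$ with the following property. Let $t_0\in J$, $\|f\|_{\dot H^{s_c}}\le A$ and $\|U(t-t_0)f\|_{Z(J)}\le\varepsilon_0$. Then the equation has a solution $u\in C(J;\dot H^{s_c})\cap\X(J)$ with $u(t_0)=f$, and $f\mapsto u$ is Lipschitz from $\dot H^{s_c}$ to $\X(J)$. If $f\in\dot H^s$ for some $s\in[0,1]$, then
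\[
\|u\|_{X^s}+\|F(u)\|_{Y^s}\lesssim\|f\|_{\dot H^s},
\]
and $U(-t)u(t)$ is continuous and Cauchy at the ends of $J$ in the $\dot H^s$ norm. If $f\in H^1$, then $u$ is the solution given by Lemma \ref{lem:h1}.
\end{prop}

\begin{proof}
Let $C_0$ be the constant in Lemma \ref{lem:lin}. Consider the set of $u\in C(J;\dot H^{s_c})$ with $\|u\|_Z\le2\varepsilon_0$ and $\|u\|_{X^{s_c}}\le2C_0A$. It is complete in the metric of $\X$. On this set, \eqref{F1} and \eqref{F2} give
\[
\|F(u)\|_{Y^s}\lesssim\varepsilon_0^{p-1}A\|u\|_{X^s},\qquad\|F(u)-F(v)\|_{Y^{s_c}}\lesssim\varepsilon_0^{p-2}A^2\|u-v\|_\X .
\]
If $\varepsilon_0^{p-2}A^2$ is small, the Duhamel map is thus a contraction of this set, and the fixed point is Lipschitz in $f$. If $f\in\dot H^s$, the Picard iterates satisfy $\|u\|_{X^s}\le2C_0\|f\|_{\dot H^s}$, and so does their limit, by Fatou's lemma. The continuity and the Cauchy property follow from Lemma \ref{lem:lin}.

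If $f\in H^1$, that lemma gives $u\in C(J;H^1)$ and $\partial_xu\in L^4_tL^\infty_x$. So $u$ belongs to the uniqueness class of Lemma \ref{lem:h1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
By \eqref{hom}, Proposition \ref{prop:fix} applies with $A=1$ and $J=\R$ if $\delta_0$ is small. Using it with the exponents $s_c$, $0$ and $s$, we obtain every assertion except uniqueness. We also obtain $\|u\|_\X\lesssim\delta_0$.

Let $\tilde u$ be another solution in the stated class, equal to $u$ at a time $t_1$. By \eqref{F1} and dominated convergence, the $Y^{s_c}(J)$ norms of $F(u)$ and $F(\tilde u)$ tend to zero as $J$ shrinks to $t_1$. By Lemma \ref{lem:lin}, so does $\|u-\tilde u\|_{\X(J)}$. Hence both solutions are small in $\X(J)$ for a short interval $J$ around $t_1$, and \eqref{F2} shows that they agree there. By continuity they agree on $\R$.
\end{proof}

For $s_c\le s<\frac12$, estimate \eqref{F2} with the exponents $0$ and $s$ gives the Lipschitz dependence on small data in $H^s$ that was stated in Remark \ref{rem:small}.

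\section{Proof of Theorem \ref{thm:main}}\label{sec:4}

Fix $(\omega,c)\in\Omega$ and drop it from the notation. Fix also $\delta\in(0,1)$. Constants may now depend on $\sigma,\omega,c,\delta$. For $f\in H^1$ we write $\rho=|f|^2$ and $j=\im(\bar ff')$.

\subsection{Estimates on the virial functional}
Let $q(\xi)=\xi^2-c\xi+\omega$, which is comparable to $1+\xi^2$. Define
\[
L(f)=\int\big(|f'|^2-cj+\omega\rho\big)\dd x=\int q(\xi)|\hat f|^2\dd\xi,\qquad\N(f)=-\int\rho^\sigma j\dd x .
\]
The density of $L$ is pointwise nonnegative, and
\[
S=\frac L2-\frac{\N}{2\sigma+2},\qquad K=L-\N,\qquad d=\frac{\sigma L_*}{2\sigma+2},\quad\text{where }L_*=L(\phi_{\omega,c}).
\]
If $\N(f)>0$, some positive multiple of $f$ has $K=0$. Applying \eqref{nehari} to it, we find $\N(f)\le L_*^{-\sigma}L(f)^{\sigma+1}$. Consequently
\begin{equation}\label{well}
L(f)\le L_*\quad\Longrightarrow\quad K(f)\ge0\quad\Longrightarrow\quad S(f)\ge\frac d{L_*}L(f).
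\end{equation}
In particular, \emph{a continuous curve in $\{S<d\}$ never meets $\{L=L_*\}$}. On $\{S<d\}$, the conditions $K\ge0$ and $L<L_*$ are equivalent. Set
\[
\K=\{f\in H^1:S(f)<d,\ L(f)<L_*\},\qquad\K_\delta=\{f\in\K:S(f)\le(1-\delta)d\}.
\]
Both sets are invariant under the flow. On $\K_\delta$ we have $L\le(1-\delta)L_*$, and so
\begin{equation}\label{bdd}
\|f\|_{H^1}+\|\rho\|_{L^\infty}+\|j\|_{L^1}\lesssim1 .
\end{equation}

For an interval $I\subset\R$ define
\[
V_I(f)=\int_I\rho\ \int_I\big(2|f'|^2+\rho^\sigma j\big)-\int_Ij\ \int_I\Big(2j+\frac{\rho^{\sigma+1}}{\sigma+1}\Big).
\]
Let $m_I=\int_I\rho$ and $h_I=\sup_I\rho$. If $m_I>0$, let $\xi_I=m_I^{-1}\int_Ij$ and $a_I=\int_I|f'-i\xi_If|^2$. Then $\int_I|f'|^2=a_I+\xi_I^2m_I$, and
\begin{equation}\label{V}
\frac{V_I(f)}{m_I}=2a_I+\int_I\rho^\sigma j-\frac{\xi_I}{\sigma+1}\int_I\rho^{\sigma+1}.
\end{equation}
In particular, for every $f$ and $I$,
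\begin{equation}\label{crude}
V_I(f)\ge-2h_I^\sigma m_I\int_I|j| .
\end{equation}
We omit the subscript when $I=\R$.

\begin{lem}\label{lem:vir}
There is $\kappa>0$ such that $V(f)\ge\kappa\,m\,a$ for all nonzero $f\in\K_\delta$.
\end{lem}

\begin{proof}
\emph{Step 1: $V(f)>0$ for nonzero $f\in\K$.} Write $f=e^{i\xi x}w$ with $\xi=\xi_\R$, so that $P(w)=0$ and $a=\|w'\|_{L^2}^2>0$. Put
\[
n=\int|w|^{2\sigma}\im(\bar ww'),\qquad b=\xi\int|w|^{2\sigma+2},\qquad f^\lambda(x)=e^{i\xi x}\lambda^{1/2}w(\lambda x).
\]
Then $V(f)/m=2a+n+\frac\sigma{\sigma+1}b$, and
\begin{equation}\label{curve}
L(f^\lambda)=\lambda^2a+q(\xi)m,\qquad S(f^\lambda)=\frac12L(f^\lambda)+\frac{\lambda^{\sigma+1}n+\lambda^\sigma b}{2\sigma+2}.
\end{equation}
Suppose that $V(f)\le0$. Replacing $w$ by $\bar w$ changes the sign of $n$ and preserves $m,\xi,a,b$. If $n>0$, this preserves $L$ and decreases both $S$ and $V$. So we may assume $n\le0$. Since $\sigma\ge2$, the function
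\[
2\lambda^{1-\sigma}\frac{\mathrm d}{\mathrm d\lambda}S(f^\lambda)=2a\lambda^{2-\sigma}+n\lambda+\frac\sigma{\sigma+1}b
\]
is nonincreasing, and at $\lambda=1$ it equals $V(f)/m\le0$. Hence $S(f^\lambda)\le S(f)<d$ for all $\lambda\ge1$. But $L(f^1)<L_*$ and $L(f^\lambda)\to\infty$. So this curve meets $\{L=L_*\}$, a contradiction.

\emph{Step 2: the quantitative bound.} By \eqref{bdd} there is $\mu>1$ such that $\mu f\in\K$ for all $f\in\K_\delta$. Write \eqref{V} as $V(f)/m=2a+\beta$. Step 1 for $\mu f$ gives $2\mu^2a+\mu^{2\sigma+2}\beta>0$. Thus $V(f)/m\ge2(1-\mu^{-2\sigma})a$.
\end{proof}

The same curve gives an inequality that is needed when $\sigma=2$.

\begin{lem}\label{lem:Q}
If $\sigma=2$ and $\xi<0$, then $q(\xi)|\xi|^{-1/2}\|Q\|_{L^2}^2\ge2d$.
\end{lem}

\begin{proof}
Take $w=|\xi|^{-1/4}Q$ in \eqref{curve}, so that $m=|\xi|^{-1/2}\|Q\|_{L^2}^2$ and $n=0$. Since $3\|Q'\|_{L^2}^2=\|Q\|_{L^6}^6$, we have $b=-3a$. Hence $S(f^\lambda)=\frac12q(\xi)m$ for all $\lambda>0$. If $q(\xi)m<2d$, then also $q(\xi)m<L_*$. The curve would then lie in $\{S<d\}$ and meet $\{L=L_*\}$, which is impossible.
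\end{proof}

Next we localize Lemma \ref{lem:vir}. The constants must not depend on the length of the interval or on the size of $f$ on it.

\begin{lem}\label{lem:loc}
There are $\varepsilon,\kappa_1>0$ such that the following holds. If $f\in\K_\delta$, $I=[\alpha,\beta]$ and $\rho(\alpha),\rho(\beta)\le\varepsilon h_I$, then $V_I(f)\ge\kappa_1h_I^2$.
\end{lem}

\begin{proof}
We may assume $h_I>0$ and $\varepsilon\le\frac12$. Implicit constants below do not depend on $\varepsilon$. Since $\rho'=2\re\big(\bar f(f'-i\xi_If)\big)$,
\begin{equation}\label{GN}
h_I\le\int_I|\rho'|\le2(m_Ia_I)^{1/2}.
\end{equation}
Let $\ell=m_I/h_I$. Define $v\in H^1$ to be $f$ on $I$, zero outside $[\alpha-\ell,\beta+\ell]$, and
\[
v(x)=f(\gamma)e^{i\xi_I(x-\gamma)}\Big(1-\frac{|x-\gamma|}\ell\Big)\qquad\text{for }x\notin I,\ |x-\gamma|\le\ell,
\]
where $\gamma\in\{\alpha,\beta\}$ is the endpoint nearest to $x$. Outside $I$ we have $\im(\bar vv')=\xi_I|v|^2$, so $P(v)/M(v)=\xi_I$. By \eqref{GN} and \eqref{bdd},
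\begin{equation}\label{tails}
\begin{gathered}
\int_{I^c}|v|^2\le\varepsilon m_I,\qquad\int_{I^c}|v'-i\xi_Iv|^2\le\frac{2\varepsilon h_I^2}{m_I}\le8\varepsilon a_I,\\
|\xi_I|\int_{I^c}|v|^{2\sigma+2}\le\varepsilon h_I^\sigma|\xi_I|m_I\lesssim\varepsilon h_I^2\lesssim\varepsilon a_I .
\end{gathered}
\end{equation}
Since $a_I+\xi_I^2m_I\lesssim1$, it follows that $\|v\|_{H^1(I^c)}^2\lesssim\varepsilon$.

We claim that $v\in\K_{\delta/2}$ if $\varepsilon$ is small. For a set $A$, let $S_A(f)$ be the integral over $A$ of the density of $S$. As the density of $L$ is nonnegative,
\[
L(v)\le L(f)+C\varepsilon<L_*,\qquad S(v)\le S_I(f)+C\varepsilon .
\]
Let $g\in H^1$ equal $f$ on $(-\infty,\alpha]$, be affine on $[\alpha,\alpha+1]$, and vanish on $[\alpha+1,\infty)$. Then $L(g)\le L(f)+C\varepsilon<L_*$, so $S(g)\ge0$ by \eqref{well}. Hence $S_{(-\infty,\alpha]}(f)\ge-C\varepsilon$. In the same way $S_{[\beta,\infty)}(f)\ge-C\varepsilon$. Therefore $S(v)\le S(f)+C\varepsilon$, which proves the claim.

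Let $\kappa$ be the constant of Lemma \ref{lem:vir} for $\K_{\delta/2}$. By \eqref{V} and \eqref{tails},
\[
\kappa a_I\le\kappa\|v'-i\xi_Iv\|_{L^2}^2\le\frac{V(v)}{M(v)}\le\frac{V_I(f)}{m_I}+C\varepsilon a_I .
\]
For small $\varepsilon$, this and \eqref{GN} give $V_I(f)\ge\frac\kappa2m_Ia_I\ge\frac\kappa8h_I^2$.
\end{proof}

\subsection{Estimates on the set of large amplitude}
For a solution $u$ and a compact time interval $J$, put
\[
h(t)=\|u(t)\|_{L^\infty}^2,\qquad W(J)=\int_Jh(t)^2\dd t=\|u\|_{L^4_tL^\infty_x(J\times\R)}^4 .
\]

\begin{prop}\label{prop:mor}
Let $u$ be a solution with values in $\K_\delta$. For every $\eta>0$ and every integer $n\ge1$,
\[
\int_{J\cap\{h\ge\eta\}}h^2\dd t\le\frac CnW(J)+\frac{C2^n}\eta ,
\]
where $C$ does not depend on $u$, $J$, $\eta$ or $n$.
\end{prop}

\begin{proof}
\emph{Step 1: the Morawetz identity.} In the sense of distributions,
\begin{equation}\label{laws}
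\partial_t\rho+\partial_x\Big(2j+\frac{\rho^{\sigma+1}}{\sigma+1}\Big)=0,\qquad\partial_tj+\partial_x\Big(2|\partial_xu|^2+\rho^\sigma j-\frac12\partial_x^2\rho\Big)=0 .
\end{equation}
To see this for $H^1$ solutions, mollify $\partial_tu=i\partial_x^2u+F$ in $x$. The forcing contributes $2\re(\bar uF)$ to $\partial_t\rho$, and $2\im(\bar F\partial_xu)+\partial_x\im(\bar uF)$ to $\partial_tj$. These expressions pass to the limit, since $u\in C_tH^1_x$ and $F=-\rho^\sigma\partial_xu\in C_tL^2_x$.

For $R>0$, let $I_y=[y,y+R]$ and $\psi_R(x)=\int_0^x(R-|x'|)_+\dd x'$. Then
\[
\psi_R'(x-x')=\int1_{I_y}(x)1_{I_y}(x')\dd y .
\]
Define
\[
\mathcal I_R(t)=\iint\psi_R(x-x')j(t,x)\rho(t,x')\dd x\dd x',\qquad\mathcal D_R(t)=\int V_{I_y}(u(t))\dd y .
\]
By \eqref{laws},
\[
\frac{\mathrm d}{\mathrm dt}\mathcal I_R=\mathcal D_R+\frac12\iint\psi_R'(x-x')\partial_x\rho(x)\,\partial_x\rho(x')\dd x\dd x' .
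\]
This is first obtained for a mollified weight. It passes to the limit because all the densities in it belong to $C_tL^1_x$. The last integral equals $\int(\rho(y+R)-\rho(y))^2\dd y\ge0$. Since $|\mathcal I_R|\lesssim R^2$ by \eqref{bdd}, we get
\begin{equation}\label{mor}
\int_J\frac{\mathcal D_R(t)}R\dd t\le CR .
\end{equation}

\emph{Step 2: lower bounds at a fixed time.} We claim that there are $c_1,C_1>0$ with
\begin{equation}\label{DR}
\frac{\mathcal D_R}R\ge-CRh^3\quad\text{for all }R,\qquad\frac{\mathcal D_R}R\ge c_1h^2\quad\text{if }Rh\ge C_1 .
\end{equation}
We have $\int\!\int_{I_y}|j|\dd x\dd y\lesssim R$, $m_{I_y}\le Rh$ and $h^\sigma\lesssim h^2$. So the first bound follows from \eqref{crude}.

For the second, let $\theta\in(0,1)$ and let $\varepsilon$ be as in Lemma \ref{lem:loc}. We divide the $y$ into three classes.
\begin{itemize}
\item[(a)] $\rho(y)>\varepsilon\theta h$ or $\rho(y+R)>\varepsilon\theta h$. By Chebyshev's inequality, these $y$ form a set of measure at most $C/(\theta h)$. By \eqref{crude} they contribute at least $-Ch/\theta$ to $\mathcal D_R$.
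\item[(b)] (a) fails and $h_{I_y}\le\theta h$. By \eqref{crude} and $m_{I_y}\lesssim1$, these $y$ contribute at least $-C\theta^2Rh^2$.
\item[(c)] All other $y$. Here Lemma \ref{lem:loc} gives $V_{I_y}\ge\kappa_1h_{I_y}^2\geq0$.
\end{itemize}
The set of $y$ with $h_{I_y}=h$ has measure at least $R$. Those among them that are not in class (a) are in class (c). Hence
\[
\mathcal D_R\ge(\kappa_1-C\theta^2)Rh^2-Ch/\theta .
\]
Choosing first $\theta$ small and then $C_1$ large, we obtain \eqref{DR}.

\emph{Step 3: summation over scales.} Let $R_k=2^kC_1/\eta$ for $1\le k\le n$. If $h\ge\eta$, then $R_kh\ge C_1$ for every $k$. For any $h>0$, the $R_k$ with $R_kh<C_1$ have sum at most $2C_1/h$. Thus \eqref{DR} yields
\[
\sum_{k=1}^n\frac{\mathcal D_{R_k}}{R_k}\ge c_1n\,h^21_{\{h\ge\eta\}}-Ch^2 .
\]
Integrating over $J$ and using \eqref{mor} completes the proof.
\end{proof}

\subsection{Estimates on intervals of small amplitude}

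\begin{prop}\label{prop:low}
There are $\eta>0$ and $C_2<\infty$ with the following property. If $u$ is a solution with values in $\K_\delta$ and $h\le2\eta$ on a compact interval $J$, then $W(J)\le C_2$.
\end{prop}

\begin{proof}
\emph{Case 1: $\sigma>2$.} We have $\|F(u)\|_{L^2}\lesssim h^\sigma\lesssim\eta^{\sigma-2}h^2$ on $J$. Lemma \ref{lem:str} gives
\[
W(J')^{1/4}\le C+C\eta^{\sigma-2}W(J')
\]
for every interval $J'\subset J$. For small $\eta$, a continuity argument bounds $W(J)$.

\emph{Case 2: $\sigma=2$.} We shall use the interpolation inequalities
\begin{equation}\label{int}
\|g\|_{L^{16/3}_tL^8_x}\le\|g\|_{L^6_{t,x}}^{3/4}\|g\|_{L^4_tL^\infty_x}^{1/4},\qquad\|g\|_{L^6_{t,x}}^6\le\|g\|_{L^\infty_tL^2_x}^2\|g\|_{L^4_tL^\infty_x}^4 .
\end{equation}
The first gives $\|F(u)\|_{L^{4/3}_tL^1_x}\lesssim\|u\|_{L^6_{t,x}}^3\|u\|_{L^4_tL^\infty_x}$. Divide $J$ into intervals on which $\|u\|_{L^6_{t,x}}$ is small, and apply Lemma \ref{lem:str} and \eqref{bdd} on each. This gives
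\begin{equation}\label{W6}
W(J)\lesssim1+\|u\|_{L^6_{t,x}(J\times\R)}^6 .
\end{equation}
Hence it is enough to prove the following.

\smallskip
\emph{Claim. There is $C_*=C_*(\omega,c,\delta)$ with this property. Let $u_n$ be solutions with values in $\K_\delta$ on $J_n=[0,T_n]$. If $\|u_n\|_{L^\infty_{t,x}}\to0$ and $\|u_n\|_{L^6_{t,x}}=\Gamma<\infty$ for all $n$, then $\Gamma\le C_*$.}
\smallskip

Indeed, if the proposition failed, \eqref{W6} would give solutions and intervals with $\|u_n\|_{L^\infty_{t,x}}\to0$ and $\|u_n\|_{L^6_{t,x}}\to\infty$. Shortening the intervals so that $\Gamma=C_*+1$ would contradict the Claim.

We now prove the Claim. All norms are taken on $J_n\times\R$, and we pass to subsequences freely. In Steps 1--3, implicit constants may depend on $\Gamma$.

\emph{Step 1: a measure that controls the frequencies.} By \eqref{W6}, $F_n=F(u_n)$ is bounded in $L^1_tL^2_x$. So the measures
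\[
\mathrm d\nu_n=\Big(|\hat u_n(0,\xi)|^2+\int_{J_n}\frac{|\hat F_n(t,\xi)|^2}{\|F_n(t)\|_{L^2}}\dd t\Big)\mathrm d\xi\qquad(0/0:=0)
\]
have bounded total mass. We may assume that they converge vaguely to a finite measure $\nu$. Duhamel's formula, Lemma \ref{lem:str} and the Cauchy--Schwarz inequality in $t$ give, for every bounded symbol $g$,
\begin{equation}\label{nu}
\|g(D)u_n\|_{L^\infty_tL^2_x}+\|g(D)u_n\|_{L^4_tL^\infty_x}+\|g(D)u_n\|_{L^6_{t,x}}\lesssim\|g\|_{L^2(\nu_n)} .
\end{equation}

Let $A_n$ and $A_n'$ be unions of a bounded number of intervals, and suppose that $\operatorname{dist}(A_n,A_n')$ is bounded away from zero. Then
\begin{equation}\label{sep}
\big\|1_{A_n}(D)u_n\cdot1_{A_n'}(D)u_n\big\|_{L^3_{t,x}}\to0 .
\end{equation}
Indeed, the product is bounded in $L^2_{t,x}$ by \eqref{bil}, Duhamel's formula and Minkowski's inequality. It tends to zero in $L^4_{t,x}$, because the projections are uniformly bounded on $L^8(\R)$ and $\|u_n\|_{L^8_{t,x}}\le\Gamma^{3/4}\|u_n\|_{L^\infty_{t,x}}^{1/4}\to0$.

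\emph{Step 2: only the atoms of $\nu$ contribute.} Let $\xi_1,\xi_2,\dots$ be distinct real numbers that include all the atoms of $\nu$. By a diagonal argument, choose $\gamma_n\to0$ so slowly that the intervals $B_n^k=[\xi_k-\gamma_n,\xi_k+\gamma_n]$ satisfy $\nu_n(B_n^k)\to\nu(\{\xi_k\})$ for every $k$. Vague convergence then implies
\begin{equation}\label{annulus}
\nu_n\big(\{\gamma_n<|\xi-\xi_k|\le10\gamma_n\}\big)\to0 .
\end{equation}
Set
\[
u_n^k=1_{B_n^k}(D)u_n,\qquad r_n^l=u_n-\sum_{k\le l}u_n^k .
\]
For fixed $l$ and large $n$, the intervals $B_n^k$, $k\le l$, are disjoint. Then the norms of $r_n^l$ in \eqref{nu} are bounded independently of $l$. By \eqref{sep}, $u_n^ku_n^{k'}\to0$ in $L^3_{t,x}$ for $k\ne k'$. We claim that
\begin{equation}\label{rem}
\lim_{l\to\infty}\limsup_{n\to\infty}\|r_n^l\|_{L^6_{t,x}}=0 .
\end{equation}

Let $\varepsilon>0$. For large $l$, every atom of $\nu^l=\nu-\sum_{k\le l}\nu(\{\xi_k\})\delta_{\xi_k}$ has mass less than $\varepsilon$. Choose $\Lambda\ge1/\varepsilon$ and a finite partition of $[-\Lambda,\Lambda]$ into intervals $A_i$ with $\nu^l(A_i)\le\varepsilon$, such that no endpoint is one of the $\xi_k$. By \eqref{bdd}, \eqref{int} and \eqref{nu},
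\[
\|1_{|\xi|>\Lambda}(D)r_n^l\|_{L^6_{t,x}}^6\lesssim\Lambda^{-2}\le\varepsilon^2 .
\]
Put $r_{n,i}=1_{A_i}(D)r_n^l$. By \eqref{nu}, $\limsup_n\|r_{n,i}\|^2_{L^6_{t,x}}\lesssim\nu^l(A_i)$. Moreover, $r_{n,i}r_{n,i'}\to0$ in $L^3_{t,x}$ for $i\ne i'$. To see this, remove from $A_i$ a small neighborhood of its endpoints. As the endpoints are not atoms, \eqref{nu} shows that this changes $r_{n,i}$ by an arbitrarily small amount in $L^6_{t,x}$ for large $n$. To what remains, \eqref{sep} applies. The cross terms therefore vanish in the limit, and
\[
\limsup_n\Big\|\sum_ir_{n,i}\Big\|_{L^6_{t,x}}^6\le\sum_i\limsup_n\|r_{n,i}\|_{L^6_{t,x}}^6\lesssim\sum_i\nu^l(A_i)^3\lesssim\varepsilon^2 .
\]
This proves \eqref{rem}. Since the cross terms between the $u_n^k$ also vanish in the limit,
\begin{equation}\label{sum}
\Gamma^6\le\sum_k\limsup_n\|u_n^k\|_{L^6_{t,x}}^6 .
\end{equation}

\emph{Step 3: each band nearly solves a mass-critical equation.} Fix $k$. Let $\chi\in C_c^\infty([-6,6])$ equal $1$ on $[-5,5]$, and put
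\[
\Theta_n=\chi\big((D-\xi_k)/\gamma_n\big),\qquad v_n=\Theta_nu_n .
\]
The operators $\Theta_n$ are uniformly bounded on $L^1$ and $L^{6/5}$. By \eqref{nu} and \eqref{annulus}, $v_n-u_n^k\to0$ in $L^\infty_tL^2_x\cap L^6_{t,x}$. We show that
\begin{equation}\label{approx}
i\partial_tv_n+\partial_x^2v_n=\xi_k|v_n|^4v_n+e_n,\qquad e_n\to0\ \text{ in }L^{4/3}_tL^1_x+L^{6/5}_{t,x}.
\end{equation}
The left side equals $-i\Theta_n(|u_n|^4\partial_xu_n)$. For $l\ge k$ write $|u_n|^4=\sum_{k'\le l}|u_n^{k'}|^4+b_n^l$. Pointwise,
\[
|b_n^l|\le C|r_n^l|\big(|u_n|+|r_n^l|\big)^3+C_l\sum_{k'\ne k''}|u_n^{k'}u_n^{k''}|\Big(\sum_{k'''}|u_n^{k'''}|\Big)^2,
\]
where all indices are at most $l$. By \eqref{int} and \eqref{rem}, $r_n^l$ is small in $L^{16/3}_tL^8_x$. The products $u_n^{k'}u_n^{k''}$ tend to zero in $L^{8/3}_tL^4_x$, by interpolation between $L^3_{t,x}$ and $L^2_tL^\infty_x$. Hence $\lim_l\limsup_n\|b_n^l\|_{L^{4/3}_tL^2_x}=0$. As $\partial_xu_n$ is bounded in $L^\infty_tL^2_x$,
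\[
\lim_{l\to\infty}\limsup_{n\to\infty}\|\Theta_n(b_n^l\partial_xu_n)\|_{L^{4/3}_tL^1_x}=0 .
\]
Next, $|u_n^{k'}|^4$ has Fourier support in $[-4\gamma_n,4\gamma_n]$. So in $\Theta_n(|u_n^{k'}|^4\partial_xu_n)$ we may replace the last factor by $1_{|\xi-\xi_k|\le10\gamma_n}(D)\partial_xu_n$. By \eqref{nu} and \eqref{annulus}, this function is $i\xi_ku_n^k+o(1)$ in $L^6_{t,x}$. If $k'\ne k$, then $|u_n^{k'}|^4u_n^k\to0$ in $L^{6/5}_{t,x}$. If $k'=k$, then
\[
\Theta_n(|u_n^k|^4u_n^k)=|u_n^k|^4u_n^k=|v_n|^4v_n+o(1)\qquad\text{in }L^{6/5}_{t,x}.
\]
Since $e_n$ does not depend on $l$, letting $n\to\infty$ and then $l\to\infty$ proves \eqref{approx}.

\emph{Step 4: each band is below the ground state.} We may assume that the limits $m_k=\lim_n\|u_n^k(0)\|_{L^2}^2$ exist. Then $\sum_km_k\le C$, with $C$ independent of $\Gamma$. Since $\|u_n(0)\|_{L^\infty}\to0$, we have $\N(u_n(0))\to0$, and so
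\[
q(\xi_k)m_k\le\limsup_nL(u_n(0))=2\limsup_nS(u_n(0))\le2(1-\delta)d .
\]
Thus $|\xi_k|^{1/2}m_k\le C$ for all $k$. If $\xi_k<0$, Lemma \ref{lem:Q} gives the stronger bound
\[
|\xi_k|^{1/2}m_k\le(1-\delta)\|Q\|_{L^2}^2 .
\]
Let $w_n$ solve $i\partial_tw_n+\partial_x^2w_n=\xi_k|w_n|^4w_n$ with $w_n(0)=v_n(0)$. Apply Lemma \ref{lem:dod} to $|\xi_k|^{1/4}w_n$, or Lemma \ref{lem:str} if $\xi_k=0$. For large $n$ we obtain
\[
\|w_n\|_{L^6_{t,x}}\le C'\|v_n(0)\|_{L^2},
\]
where $C'$ depends only on $\omega,c,\delta$.

Both $v_n$ and $w_n$ are bounded in $L^6_{t,x}$. So we can divide $J_n$ into a bounded number of intervals on which $|\xi_k|(\|v_n\|_{L^6_{t,x}}^4+\|w_n\|_{L^6_{t,x}}^4)$ is small. Applying Lemma \ref{lem:str} to $v_n-w_n$ on each interval in turn, and using \eqref{approx}, we find $\|v_n-w_n\|_{L^6_{t,x}}\to0$. Hence $\limsup_n\|u_n^k\|_{L^6_{t,x}}\le C'm_k^{1/2}$. By \eqref{sum},
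\[
\Gamma^6\le(C')^6\Big(\sum_km_k\Big)^3 .
\]
The right side is bounded independently of $\Gamma$, and the Claim follows.
\end{proof}

\subsection{Scattering}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) We have $\varphi\in\K_\delta$, where $\delta>0$ is determined by $d-S(\varphi)$. By Lemma \ref{lem:h1}, $u$ is global, and it takes values in $\K_\delta$.

\emph{Step 1: the spacetime bound.} Let $\eta$ be as in Proposition \ref{prop:low}. Since $u$ is bounded in $H^1$ and $\partial_tu$ is bounded in $H^{-1}$, we have $\|u(t)-u(t')\|_{L^\infty}\lesssim|t-t'|^{1/4}$. So there is $\tau>0$, depending only on $\sigma,\omega,c,\delta$, such that $|h(t)-h(t')|\le\eta$ whenever $|t-t'|\le\tau$.

Let $J$ be a union of finitely many consecutive intervals of length $\tau$. Call one of them \emph{high} if $h>2\eta$ at some point of it, and let $n_0$ be the number of high intervals. We have $h\ge\eta$ throughout a high interval. Hence
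\[
n_0\tau\eta^2\le\int_{J\cap\{h\ge\eta\}}h^2\dd t .
\]
Each high interval contributes $O(\tau)$ to $W(J)$. The rest of $J$ consists of at most $n_0+1$ intervals on which $h\le2\eta$, and each of these contributes at most $C_2$. By Proposition \ref{prop:mor},
\[
W(J)\le C(1+n_0)\le\frac CnW(J)+C2^n,
\]
where $C$ is independent of $n$, $J$ and $u$. Since $W(J)$ is finite, taking $n\ge2C$ bounds it uniformly in $J$. This is the bound in $L^4_tL^\infty_x(\R\times\R)$.

\emph{Step 2: scattering in $H^1$.} Since $\|F(u)\|_{L^2}\lesssim h^2$, we have $F(u)\in L^1_tL^2_x$. So $U(-t)u(t)$ converges in $L^2$ to some $u_+$ as $t\to+\infty$. By the $H^1$ bound, $u_+\in H^1$ and the convergence also holds in $\dot H^{s_c}$. By \eqref{hom},
\[
\|U(t-T)u(T)\|_{Z([T,\infty))}\le\|U(t)u_+\|_{Z([T,\infty))}+C\|U(-T)u(T)-u_+\|_{\dot H^{s_c}} .
\]
The first term on the right tends to zero as $T\to\infty$. For a Schwartz function this follows from the dispersive estimate and dominated convergence, and in general it follows from \eqref{hom} and density.

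So for large $T$, Proposition \ref{prop:fix} applies on $[T,\infty)$ with $f=u(T)\in H^1$ and $A=1+\sup_t\|u(t)\|_{H^1}$. The solution it provides is $u$, and therefore $U(-t)u(t)$ converges in $H^1$. The direction $t\to-\infty$ is treated in the same way.

(2) Here $L(\varphi)>L_*$. By conservation of $S$, we have $L(u(t))>L_*$ as long as $u$ exists. Therefore
\[
\N(u(t))=(\sigma+1)L(u(t))-(2\sigma+2)S(\varphi)>L_* .
\]
If $u$ scattered in $H^1$ in one direction, it would be bounded in $H^1$ and tend to zero in $L^\infty$ in that direction. Then $\N(u(t))\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The scaling $\phi_{\lambda^2\omega,\lambda c}(x)=\lambda^{\frac1{2\sigma}}\phi_{\omega,c}(\lambda x)$ multiplies $M$ by $\lambda^{\frac1\sigma-1}$ and preserves $PM^{\frac1{\sigma-1}}$. So it is enough to show that the continuous function $G(c)=(PM^{\frac1{\sigma-1}})(\phi_{1,c})$, $|c|<2$, takes the required value. Let $\alpha=\sqrt{4-c^2}$. By \eqref{sol},
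\[
M=\frac{(\sigma+1)^{\frac1\sigma}}\sigma\,\alpha^{\frac2\sigma-1}\int_\R\frac{\mathrm dy}{(2\cosh y-c)^{1/\sigma}},\qquad P=\frac c2M-\frac1{2\sigma+2}\int\Phi_{1,c}^{2\sigma+2}\dd x .
\]
Let $c\to-2$. Then $\|\Phi_{1,c}\|_{L^\infty}\to0$, so $P/M\to-1$. Also $M\to\infty$ if $\sigma>2$, and $M\to\sqrt3\pi/2=\|Q\|_{L^2}^2$ if $\sigma=2$. Hence $G(c)$ tends to $-\infty$ or to $-\|Q\|_{L^2}^4$, respectively.

Let $c\to2$. Then $\Phi_{1,c}^{2\sigma}$ is bounded by, and converges pointwise to, the function $(\sigma+1)(\frac14+\sigma^2x^2)^{-1}$. So $\int\Phi_{1,c}^{2\sigma+2}$ stays bounded, while $M\to\infty$ by Fatou's lemma. Hence $G(c)\to+\infty$, and the intermediate value theorem provides $\phi$.

Since $\varphi$ and $\phi$ have the same mass and momentum, $S(\varphi)<d$ is equivalent to $E(\varphi)<E(\phi)$. Likewise $L(\varphi)<L_*$ is equivalent to $\|\partial_x\varphi\|_{L^2}<\|\partial_x\phi\|_{L^2}$. Now apply Theorem \ref{thm:main} and \eqref{well}.

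(2) Take $c=2k$ and $\omega=k^2+1$. As $k\to\infty$, we have $L(e^{ikx}\psi)=\|\psi\|_{L^2}^2+\|\psi'\|_{L^2}^2$ and $S(e^{ikx}\psi)=O(k)$, with constants depending only on $\sigma$ and $\psi$. On the other hand,
\[
L_*\ge\|\Phi_{\omega,c}'\|_{L^2}^2=\omega^{\frac{\sigma+1}{2\sigma}}\|\Phi_{1,c/\sqrt\omega}'\|_{L^2}^2\gtrsim k^{1+\frac1\sigma},
\]
because $c/\sqrt\omega\to2$ and so $\Phi_{1,c/\sqrt\omega}(0)-\Phi_{1,c/\sqrt\omega}(1)$ has a positive limit. Since $d=\sigma L_*/(2\sigma+2)$, it follows that $e^{ikx}\psi\in\K$ for large $k$, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
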